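\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\DD{{\mathbf D}}
\def\R{{\mathbf R}}
\def\LL{{\mathbf L}}
\def\Hom{\mathrm{Hom}}
\def\Gr{\mathrm{Gr}}
\def\GL{\mathrm{GL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Inseparable fibrations of derived equivalent varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct derived equivalences of smooth projective varieties in characteristic two along fibrations whose fibers are non-reduced structures on a projective space. We deduce that a projective homogeneous variety of a linear algebraic group is not determined by its derived category, even up to $K$-equivalence. We also obtain non-birational Fourier--Mukai partners whose Albanese maps are topologically trivial projective bundles, and derived equivalent regular curves of genus one with no morphism between them.
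\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the fibrations along which a variety can be changed without changing its derived category. Over the complex numbers, a variety with ample canonical or anticanonical bundle is determined by its derived category \cite{BO}. If that bundle is only big, the variety is determined up to $K$-equivalence \cite{Kaw}. Caucci and Lombardi \cite{CL} proved relative forms of both statements for irregular fibrations. These results suggest that no new Fourier--Mukai partners arise along a fibration in projective spaces. We show that in characteristic two they do arise, from smooth varieties whose fibers are projective spaces with a non-reduced structure.

Let $k$ be an algebraically closed field of characteristic $2$, and let $S$ be a smooth projective variety over $k$ with absolute Frobenius $F$. Fix $n\geq 2$, a vector bundle $V$ of rank $2n$ on $S$, and a subbundle $L\subset F^*V$ of rank $n$. Write $v^{(2)}=F^*v$ for a section $v$ of $V$, and let $L^\perp\subset F^*V^\vee$ be the annihilator of $L$. We consider the closed subschemes
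\begin{equation}\label{XY}
X=\{\,x \mid x^{(2)}\in L\,\}\subset\PP(V),\qquad
Y=\{\,\xi\mid \xi^{(2)}\in L^\perp\}\subset\PP(V^\vee),
\end{equation}
with projections $f\colon X\to S$ and $g\colon Y\to S$. Every closed fiber of $f$ and of $g$ is supported on $\PP^{n-1}$ and has multiplicity $2^n$. Our main result is that the point--hyperplane incidence relates the two derived categories.

\begin{theorem}\label{main}
Suppose that $X$ is smooth. Then:
\begin{itemize}
\item[(i)] $Y$ is smooth;
\item[(ii)] The structure sheaf of the incidence scheme
\[
Z=\{\,(x,\xi)\mid\langle x,\xi\rangle=0\,\}\subset X\times_SY
\]
is the kernel of an equivalence $\DD(Y)\simeq\DD(X)$;
\item[(iii)] If the second fundamental form $L\otimes L^\perp\to\Omega_S$ is generically injective, then there is no rational map over $S$ from $Y$ to $X$, nor from $X$ to $Y$.
\end{itemize}
\end{theorem}

The second fundamental form is defined in \S\ref{sec:data}, where we also give examples with $X$ smooth. We call two smooth projective varieties \emph{$K$-equivalent} if some normal projective variety maps birationally onto both, so that the pullbacks of their canonical bundles are isomorphic.

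In characteristic zero, a projective variety homogeneous under a connected linear algebraic group is Fano. Hence it has no Fourier--Mukai partner but itself. Our first application shows that this conclusion fails in characteristic two.

\begin{theorem}\label{homog}
The blow-up of $\PP^3\times\PP^3$ along the graph of the Frobenius map $(x_i)\mapsto(x_i^2)$ is derived equivalent to a projective homogeneous variety of $\GL_4$. The two varieties are not $K$-equivalent, and the blow-up is not homogeneous under any connected algebraic group.
\end{theorem}

The second application concerns irregular varieties.

\begin{theorem}\label{irreg}
For every $n\geq3$ there are smooth projective varieties $X$ and $Y$ of dimension $3n-1$ over $k$, with the same Albanese variety $S$, such that:
\begin{itemize}
\item[(i)] Both $X$ and $Y$ are homeomorphic over $S$ to $S\times\PP^{n-1}$, and all reduced closed fibers of their Albanese maps are isomorphic to $\PP^{n-1}$;
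\item[(ii)] There is an equivalence $\DD(X)\simeq\DD(Y)$ which commutes with tensoring by line bundles pulled back from $S$;
\item[(iii)] $X$ and $Y$ are not birational.
\end{itemize}
\end{theorem}

Over the complex numbers, (ii) would make the Albanese map Rouquier-stable, and then (i) would force $X$ and $Y$ to be $K$-equivalent by \cite[\S4.2]{CL}. So the positivity hypothesis of that theorem cannot be tested on reduced fibers in positive characteristic. In our examples the scheme-theoretic fibers have trivial dualizing sheaf.

The construction gives something new already in relative dimension one. By \cite{AKW}, every Fourier--Mukai partner of a smooth curve $C$ of genus one over a field is isomorphic to some $\mathrm{Pic}^d(C)$, and therefore receives a morphism from $C$. This fails for the geometrically non-reduced regular curves studied in \cite{Sch}.

\begin{corollary}\label{curves}
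Let $K=k(a,b,c,d)$ be the field of rational functions in four variables. The curves in $\PP^3_K$ given by
\[
C\colon\ \begin{cases} z^2=ax^2+by^2\\ w^2=cx^2+dy^2\end{cases}
\qquad\text{and}\qquad
C'\colon\ \begin{cases} z^2=ax^2+cy^2\\ w^2=bx^2+dy^2\end{cases}
\]
are regular of genus one, and there is a $K$-linear equivalence $\DD(C)\simeq\DD(C')$. There is no $K$-morphism between them in either direction.
\end{corollary}

The idea behind Theorem \ref{main} is Koszul duality \cite{BGG}. Kapranov \cite{Kap} and Kuznetsov \cite{Kuz} describe the derived category of an intersection of quadrics by a Clifford algebra, and Auel, Bernardara and Bolognesi \cite{ABB} develop this theory over general bases, including characteristic two. This is the closest earlier work. The quadrics defining $X$ have zero polar form, so their graded Clifford algebra is commutative. It is the homogeneous coordinate ring of $Y$. What we add is this symmetry, the fact that both sides can be smooth and projective, and the consequences above.

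We prove the equivalence directly. We follow the proof of the Bondal--Orlov criterion in \cite{Bri}, and replace its one step that needs characteristic zero by a length computation, in the spirit of \cite{HLS}. The homogeneous variety in Theorem \ref{homog} is a variety of unseparated flags in the sense of \cite{HL}. The passage from $L$ to $L^\perp$ in Theorem \ref{irreg} is the Gale transform \cite{EP}. Derived equivalent rational varieties that are not $K$-equivalent were first found by Uehara \cite{Ueh}, among elliptic surfaces.

Finally, we state the limits of these results. The central problems of the subject are the derived invariance, over the complex numbers, of the Hodge numbers, of the rational Chow motive \cite{Orl}, and of the non-vanishing loci \cite{Pop}; see \cite{Abu} for recent progress. We do not settle any of them. In particular, our pairs have isomorphic rational Chow motives (Remark \ref{motives}).

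\medskip
\noindent\textbf{Notation.}
The field $k$ is algebraically closed of characteristic $2$. Varieties are irreducible. We write $\DD(X)$ for the bounded derived category of coherent sheaves on $X$. The projective bundle $\PP(V)$ parametrizes lines in $V$. The pairings of $V$ with $V^\vee$ and of $F^*V$ with $F^*V^\vee$ are both denoted by $\langle\,,\rangle$, so that
\begin{equation}\label{square}
\langle v^{(2)},\xi^{(2)}\rangle=\langle v,\xi\rangle^2 .
\end{equation}

\section{Frobenius neighborhoods}\label{sec:data}

Let $S$, $V$ and $L$ be as in the Introduction. Put $M=F^*V/L$, so that $L^\perp=M^\vee$. On $\PP(V)$, the Frobenius pullback of the tautological subbundle gives a map
\[
\OO(-2)=F^*\OO(-1)\longrightarrow F^*V\longrightarrow M .
\]
By definition, the scheme $X$ of \eqref{XY} is the zero scheme of this section of $M(2)$. The scheme $Y$ is obtained in the same way from the pair $(V^\vee,L^\perp)$. Thus every statement about $X$ has a counterpart for $Y$.

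Locally on $S$, choose frames of $V$ and $M$, and let $(a_{ji})$ be the matrix of $F^*V\to M$. Then $X$ has equations
\begin{equation}\label{eqs}
q_j=\sum_{i=1}^{2n}a_{ji}\,x_i^2=0,\qquad j=1,\dots,n .
\end{equation}

Let $s\in S$ be a closed point. Since $k$ is perfect, the linear forms $\xi\in V_s^\vee$ with $\xi^{(2)}\in L_s^\perp$ form a subspace $N_s$ of dimension $n$. The closed points of $Y_s$ are the lines in $N_s$. Choose any basis $\xi_1,\dots,\xi_n$ of $N_s$, and complete it by $u_1,\dots,u_n$ to a basis of $V_s^\vee$. Then
\begin{equation}\label{fiber}
X_s=\mathrm{Proj}\ k[u_1,\dots,u_n,\xi_1,\dots,\xi_n]/(\xi_1^2,\dots,\xi_n^2).
\end{equation}
For $0\le r\le n$ we denote by $X_s^r\subset X_s$ the subscheme $\xi_1=\dots=\xi_r=0$.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] We have $H^0(X_s,\OO)=k$, $\R\Gamma(X^1_s,\OO)=k$ and $\R\Gamma(X_s^2,\OO(-1))=0$.
\item[(ii)] The morphism $f$ is flat, with complete intersection fibers of dimension $n-1$, and $f_*\OO_X=\OO_S$.
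\item[(iii)] There is a line bundle $A$ on $S$ with $\omega_X\simeq f^*A$ and $\omega_Y\simeq g^*A$.
\end{itemize}
\end{lemma}

\begin{proof}
The coordinates $u_i$ define a finite morphism $X^r_s\to\PP^{n-1}$, under which $\OO(1)$ pulls back to $\OO(1)$. The square-free monomials in $\xi_{r+1},\dots,\xi_n$ identify the direct image of the structure sheaf with
\[
\bigoplus_{j=0}^{n-r}\OO_{\PP^{n-1}}(-j)^{\oplus\binom{n-r}{j}} .
\]
The bundles $\OO(-1),\dots,\OO(-n+1)$ are acyclic, and $\OO(-n)$ has no sections. This gives (i).

The $n$ equations \eqref{eqs} form a regular sequence on every fiber of $\PP(V)\to S$, so $f$ is flat. The equality $f_*\OO_X=\OO_S$ follows from (i) and base change.

By adjunction,
\[
\omega_{X/S}\simeq f^*(\det M\otimes\det V^{-1}),\qquad
\omega_{Y/S}\simeq g^*(\det L^{-1}\otimes\det V).
\]
The two line bundles on $S$ agree, because $\det L\otimes\det M\simeq(\det V)^{\otimes2}$.
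\end{proof}

The bundle $F^*V$ carries the Cartier connection $\nabla$, whose horizontal sections are exactly the sections $v^{(2)}$. The same holds for $F^*V^\vee$, and the two connections are dual to each other.

\begin{definition}
The \emph{second fundamental form} of $L$ is the map
\[
\beta\colon L\otimes L^\perp\longrightarrow\Omega_S,\qquad
\beta(\ell,\mu)=\langle\nabla\ell,\mu\rangle=\langle\ell,\nabla\mu\rangle .
\]
We call it \emph{non-degenerate} if $\beta(\ell,\mu)\neq0$ for every closed point $s$ and all non-zero $\ell\in L_s$ and $\mu\in L_s^\perp$.
\end{definition}

The two expressions agree, and are $\OO_S$-bilinear, because $\langle\ell,\mu\rangle=0$ and the characteristic is two. In particular $L$ and $L^\perp$ have the same second fundamental form.

\begin{lemma}\label{smooth}
The scheme $X$ is smooth if and only if $\beta$ is non-degenerate. In that case, let $x\in V\otimes k(X)$ represent the generic point of $X$. Then
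\begin{equation}\label{kernel}
\ker\big(\Omega_S\otimes k(X)\to\Omega_{k(X)/k}\big)=\beta\big(x^{(2)},\,L^\perp\otimes k(X)\big).
\end{equation}
\end{lemma}

\begin{proof}
The rows $\mu_1,\dots,\mu_n$ of $(a_{ji})$ form a frame of $L^\perp$. On a standard affine chart of $\PP(V)$, we have along $X$
\begin{equation}\label{dq}
dq_j=\sum_i x_i^2\,da_{ji}=\beta(x^{(2)},\mu_j).
\end{equation}
By the Jacobian criterion, $X$ is smooth at a closed point $x$ over $s$ if and only if $\beta(x^{(2)},-)$ is injective on $L^\perp_s$. Every non-zero vector of $L_s$ has the form $x^{(2)}$, so the first assertion follows.

If $X$ is smooth, it is a variety, since it is connected. The sheaf $\Omega_X$ is the quotient of $\Omega_{\PP(V)}|_X$ by the forms $dq_j$. By \eqref{dq} these lie in the subbundle $f^*\Omega_S$, which gives \eqref{kernel}.
\end{proof}

\subsection{Examples}

\subsubsection{Grassmannians}\label{ex:grass}
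Let $S=\Gr(n,2n)$. Take $V=\OO_S^{\oplus 2n}$, and let $L\subset F^*V=\OO_S^{\oplus2n}$ be the tautological subbundle. On the chart where $L$ is the graph of a matrix $(t_{ji})$, the equations are
\begin{equation}\label{chart}
X\colon\ y_j^2=\sum_i t_{ji}\,x_i^2,\qquad\qquad Y\colon\ \eta_i^2=\sum_j t_{ji}\,\xi_j^2 .
\end{equation}
Here $\beta(\ell,\mu)=\sum\ell_i\mu_j\,dt_{ji}$. Such charts cover $S$, so $\beta$ is an isomorphism. In particular it is non-degenerate.

\subsubsection{Smooth base change}\label{ex:base}
Let $h\colon S'\to S$ be a smooth morphism of smooth projective varieties. The second fundamental form of $h^*L$ is $h^*\beta$ followed by the inclusion of the subbundle $h^*\Omega_S\subset\Omega_{S'}$. Hence non-degeneracy is preserved.

\subsubsection{Ordinary abelian varieties}\label{ex:abelian}
Let $S=E_1\times\dots\times E_{2n}$ be a product of ordinary elliptic curves. Let $P_i$ be the pullback of the line bundle of order two on $E_i$, and put $V=\bigoplus P_i$. Choose a nowhere vanishing section $e_i$ of $F^*P_i=P_i^{\otimes2}$. Then $\nabla e_i=\omega_i\otimes e_i$, where $\omega_i$ is the pullback of a global one-form on $E_i$. This form is non-zero, since otherwise $e_i$ would descend to a trivialization of $P_i$. So $\omega_1,\dots,\omega_{2n}$ is a frame of $\Omega_S$.

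The sections $e_i$ identify $F^*V$ with $k^{2n}\otimes\OO_S$. Let $\Lambda\subset k^{2n}$ be a subspace of dimension $n$ whose Pl\"ucker coordinates are all non-zero, and take $L=\Lambda\otimes\OO_S$. Then
\begin{equation}\label{betaab}
\beta(\ell,\mu)=\sum_{i=1}^{2n}\ell_i\mu_i\,\omega_i .
\end{equation}
The subspace $\Lambda^\perp$ has the same Pl\"ucker coordinates as $\Lambda$, up to order. Hence a non-zero vector of $\Lambda$ or of $\Lambda^\perp$ has at most $n-1$ vanishing coordinates. So some product $\ell_i\mu_i$ is non-zero, and $\beta$ is non-degenerate.

\section{The incidence kernel}\label{sec:kernel}

In this section $\beta$ is non-degenerate. By Lemma \ref{smooth}, $X$ and $Y$ are smooth projective varieties of dimension $d=\dim S+n-1$.

The pairing defines a section $\varepsilon=\langle x,\xi\rangle$ of $\OO(1,1)$ on $X\times_SY$, and $Z$ is its zero scheme. By \eqref{square} we have $\varepsilon^2=0$. Thus $Z$ has the same support as $X\times_SY$, and it is the scheme structure that matters. Let $p\colon Z\to X$ and $q\colon Z\to Y$ be the projections.

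\begin{theorem}\label{equiv}
The functor $\Phi=\R p_*\circ\LL q^*\colon\DD(Y)\to\DD(X)$ is an equivalence.
\end{theorem}

We first compute $\Phi$ on points and on the structure sheaf. For a closed point $y=[\xi]\in Y_s$, put $Z_y=X_s\cap\{\xi=0\}$.

\begin{claim}\label{flat}
The morphisms $p$ and $q$ are flat. Moreover $\Phi(\OO_y)\simeq\OO_{Z_y}$ and $\Phi(\OO_Y)\simeq\OO_X$.
\end{claim}

\begin{proof}
On $Y$, the line bundle $\OO(-2)$ spanned by $\xi^{(2)}$ is a subbundle of $g^*L^\perp$. So locally on $Y$ there is a frame $\mu_1,\dots,\mu_n$ of $g^*L^\perp$ with $\mu_1=\xi^{(2)}$. Inside $\PP(V)\times_SY$, the scheme $X\times_SY$ is cut out by the equations $\langle x^{(2)},\mu_j\rangle=0$, and the first of these is $\varepsilon^2=0$. Hence $Z$ is cut out by the $n$ equations
\[
\varepsilon=0,\qquad\langle x^{(2)},\mu_j\rangle=0\quad(2\le j\le n).
\]
On every fiber of $\PP(V)\times_SY\to Y$ they define a subscheme of codimension $n$, so they form a regular sequence there. Therefore $q$ is flat, and $\Phi(\OO_y)\simeq\OO_{Z_y}$.

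By symmetry $p$ is flat. Its closed fibers satisfy $\R\Gamma(\OO)=k$, by Lemma \ref{basic}(i) applied to $Y$. By base change, $\OO_X\to\R p_*\OO_Z$ is an isomorphism.
\end{proof}

\begin{claim}\label{orth}
If $y\neq y'$ are closed points of $Y$, then $\R\Hom_X(\OO_{Z_y},\OO_{Z_{y'}})=0$.
\end{claim}

\begin{proof}
If $g(y)\ne g(y')$, the supports are disjoint. So assume that both points lie over $s$. They are distinct lines in $N_s$, so we may take $y=[\xi_1]$ and $y'=[\xi_2]$ in \eqref{fiber}. Regard $\mathcal A=\OO_{Z_y}$ and $\mathcal B=\OO_{Z_{y'}}$ as sheaves on $X_s$, and let $\iota\colon X_s\to X$ be the inclusion.

Since $f$ is flat, local parameters at $s$ pull back to a regular sequence defining $X_s$. Their Koszul complex shows that $\LL\iota^*\iota_*\mathcal A$ is bounded, and that its cohomology sheaves are direct sums of copies of $\mathcal A$. By adjunction, it is enough to prove that $\R\Hom_{X_s}(\mathcal A,\mathcal B)=0$.

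The homogeneous coordinate rings of $X_s$ and of $Z_{y'}$ are free over $k[\xi_1]/(\xi_1^2)$. The first fact gives a locally free resolution
\[
\cdots\xrightarrow{\ \xi_1\ }\OO_{X_s}(-2)\xrightarrow{\ \xi_1\ }\OO_{X_s}(-1)\xrightarrow{\ \xi_1\ }\OO_{X_s}\longrightarrow\mathcal A\longrightarrow0 .
\]
Hence $\R\mathcal{H}om_{X_s}(\mathcal A,\mathcal B)$ is represented by the complex
\[
\mathcal B\xrightarrow{\ \xi_1\ }\mathcal B(1)\xrightarrow{\ \xi_1\ }\mathcal B(2)\xrightarrow{\ \xi_1\ }\cdots
\]
starting in degree zero. By the second fact, this complex is exact in positive degrees, and its cohomology in degree zero is
\[
\mathrm{im}\big(\xi_1\colon\mathcal B(-1)\to\mathcal B\big)\simeq\OO_{X^2_s}(-1).
\]
This sheaf is acyclic by Lemma \ref{basic}(i).
\end{proof}

Since $X$ and $Y$ are smooth and projective, $\Phi$ has a left adjoint $\Psi$ and a right adjoint \cite[Proposition 5.9]{Huy}.

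\begin{claim}\label{counit}
For every closed point $y\in Y$, the counit $\Psi\Phi(\OO_y)\to\OO_y$ is an isomorphism.
\end{claim}

\begin{proof}
Put $Q=\Psi\Phi(\OO_y)$. For every closed point $y'$ we have
\[
\Hom_Y(Q,\OO_{y'}[i])=\mathrm{Ext}^i_X(\OO_{Z_y},\OO_{Z_{y'}}).
\]
By Claim \ref{orth}, the complex $Q$ is supported at $y$. For $y'=y$ the group vanishes unless $0\le i\le d$, because $X$ is smooth of dimension $d$. So the minimal free resolution of $Q$ over $\OO_{Y,y}$ lies in degrees $-d,\dots,0$. Its cohomology has finite length, and $\OO_{Y,y}$ has depth $d$. By the acyclicity lemma \cite{PS}, the cohomology is concentrated in degree zero. Thus $Q$ is a sheaf of finite length.

We compute the length with the Euler form. Serre duality on $Y$, adjunction, Claim \ref{flat} and Serre duality on $X$ give in turn
\begin{align*}
(-1)^d\,\mathrm{length}(Q)&=\chi_Y(Q,\OO_Y)=\chi_X\big(\Phi(\OO_y),\Phi(\OO_Y)\big)\\
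&=\chi_X(\OO_{Z_y},\OO_X)=(-1)^d\,\chi(\omega_X|_{Z_y}).
\end{align*}
By Lemma \ref{basic}, the bundle $\omega_X|_{Z_y}$ is trivial and $\chi(\OO_{Z_y})=1$. Hence $Q\simeq\OO_y$. The counit is adjoint to the identity of the non-zero object $\Phi(\OO_y)$. So it is non-zero, and therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
By Claim \ref{counit}, the maps
\[
\Hom_Y(\OO_y,\OO_{y'}[i])\longrightarrow\Hom_X\big(\Phi(\OO_y),\Phi(\OO_{y'})[i]\big)
\]
are bijective for all $y$, $y'$ and $i$. The sheaves $\OO_y$ form a spanning class. An exact functor with both adjoints which is fully faithful on a spanning class and its shifts is fully faithful \cite[Proposition 1.49]{Huy}. This is a formal statement, valid in any characteristic. So $\Phi$ is fully faithful.

The kernels of the left and right adjoints are obtained from $\OO_Z^\vee[d]$ by tensoring with the pullbacks of $\omega_X$ and of $\omega_Y$, respectively. By Lemma \ref{basic}(iii) these two line bundles agree on the scheme $Z\subset X\times_SY$. So the two adjoints are isomorphic. Hence the left and right orthogonals of the image of $\Phi$ coincide, and $\DD(X)$ is the direct sum of the image and its orthogonal. Since $X$ is connected, $\DD(X)$ is indecomposable \cite[Proposition 3.10]{Huy}. Therefore $\Phi$ is essentially surjective.
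\end{proof}

\begin{remark}\label{linear}
We have $f\circ p=g\circ q$. By the projection formula, $\Phi$ commutes with tensoring by pullbacks of objects of $\DD(S)$.
\end{remark}

\begin{remark}\label{motives}
The morphism $X\to\PP(L)$, $x\mapsto x^{(2)}$, is a base change of the relative Frobenius $\PP(V)\to\PP(F^*V)$. So it is a finite universal homeomorphism, and it induces an isomorphism of rational Chow motives. The same holds for $Y\to\PP(L^\perp)$. By the projective bundle formula, both $X$ and $Y$ have the rational Chow motive of $S\times\PP^{n-1}$.
\end{remark}

\section{Inseparable fibrations under derived equivalence}

It remains to tell $X$ and $Y$ apart. For birational questions we use the kernel \eqref{kernel}, which depends only on the extension $k(S)\subset k(X)$.

\subsection{Proof of Theorem \ref{main}}
Part (i) follows from Lemma \ref{smooth}, since $L$ and $L^\perp$ have the same second fundamental form. Part (ii) is Theorem \ref{equiv}.

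For (iii), put $K=k(Y)$, and let $\xi\in V^\vee\otimes K$ represent the generic point of $Y$. A rational map $Y\dashrightarrow X$ over $S$ gives a non-zero vector $x\in V\otimes K$ satisfying \eqref{eqs}. Differentiating these equations as in \eqref{dq}, we see that $\beta(x^{(2)},L^\perp\otimes K)$ maps to zero in $\Omega_{K/k}$. By \eqref{kernel} applied to $Y$,
\[
\beta\big(x^{(2)},\,L^\perp\otimes K\big)\subset\beta\big(L\otimes K,\,\xi^{(2)}\big).
\]
Since $\beta$ is generically injective, every tensor $x^{(2)}\otimes\mu$ with $\mu\in L^\perp\otimes K$ has the form $\ell\otimes\xi^{(2)}$. So every $\mu$ is proportional to $\xi^{(2)}$, which contradicts $n\geq2$. The other direction is symmetric.\qed

\subsection{Proof of Theorem \ref{homog}}
Let $n=2$, and let $S$ be the variety of flags $L\subset H\subset k^4$ with $\dim L=2$ and $\dim H=3$. Take $V$ trivial and $L$ tautological. The projection $S\to\Gr(2,4)$ is smooth. By \S\S\ref{ex:grass} and \ref{ex:base} and Theorem \ref{main}, the varieties $X$ and $Y$ are smooth and derived equivalent.

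We have
\[
X=\{\,(x,L,H)\mid x^{(2)}\in L\subset H\,\}.
\]
Let $\gamma\in\GL_4$ act on $x$ by $\gamma$, and on $(L,H)$ by the matrix $\gamma^{(2)}$ with squared entries. The map $x\mapsto x^{(2)}$ identifies $X(k)$ with the set of complete flags in $k^4$, and $\gamma\mapsto\gamma^{(2)}$ is a bijection of $\GL_4(k)$. So the action is transitive.

Write $H=\ker\eta$ with $[\eta]\in\PP^3$. Then $Y$ is the scheme of triples consisting of two points $\xi,\eta\in\PP^3$ and a line $\PP(L^\perp)$ through $\xi^{(2)}$ and $\eta$. This is the usual incidence description of the blow-up of the projective bundle $\PP^3\times\PP^3\to\PP^3$ along the section $\xi\mapsto(\xi,\xi^{(2)})$.

On a projective variety homogeneous under a connected group, every effective divisor is nef. Indeed, a suitable translate of the divisor does not contain a given curve. The exceptional divisor of $Y$ is not nef. So $Y$ is not homogeneous, and in particular $Y\not\simeq X$.

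Suppose that $X$ and $Y$ are $K$-equivalent, through birational morphisms $\pi_X\colon W\to X$ and $\pi_Y\colon W\to Y$. Write
\[
K_W\sim\pi_X^*K_X+E_X\sim\pi_Y^*K_Y+E_Y .
\]
Since $X$ is smooth, $E_X$ is effective, and its support is the union of the $\pi_X$-exceptional divisors. The same holds for $E_Y$. By assumption $E_X\sim E_Y$, and $H^0(W,\OO(E_X))=k$. Hence $E_X=E_Y$, so $X$ and $Y$ are isomorphic in codimension one.

Let $B$ be an ample divisor on $Y$, and let $B'$ be its transform on $X$. The two divisors have the same section ring, so $B'$ is big. A multiple of $B'$ is then linearly equivalent to the sum of an ample divisor and an effective one. The latter is nef, so $B'$ is ample. Taking $\mathrm{Proj}$ of the section ring gives $X\simeq Y$, a contradiction.\qed

\subsection{Proof of Theorem \ref{irreg}}
We use \S\ref{ex:abelian}, with the curves $E_i$ pairwise non-isogenous. Write $u*v$ for the coordinatewise product of two vectors. We choose $\Lambda$ with non-zero Pl\"ucker coordinates and such that
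\begin{equation}\label{span}
\text{the vectors }\ \lambda*\lambda',\ \text{ with }\lambda,\lambda'\in\Lambda,\ \text{ span }k^{2n}.
\end{equation}
To see that this is possible, view $\Lambda$ as the space of values of linear forms at $2n$ general vectors of $k^n$. Condition \eqref{span} says that the corresponding points of $\PP^{n-1}$ impose independent conditions on quadrics. This holds because $2n\le\binom{n+1}{2}$ for $n\ge3$.

The resulting varieties $X$ and $Y$ are smooth of dimension $3n-1$. A morphism from $X$ to an abelian variety contracts every closed fiber of $f$, as these are supported on projective spaces. Since $f_*\OO_X=\OO_S$, the morphism factors through $f$ by the rigidity lemma. Thus $f$ is the Albanese map of $X$, and likewise $g$ is that of $Y$. Now (i) follows from \eqref{fiber} and Remark \ref{motives}, and (ii) from Theorem \ref{equiv} and Remark \ref{linear}.

Suppose that $\varphi\colon X\dashrightarrow Y$ is birational. Rational maps from smooth varieties to abelian varieties are morphisms. Applying this to $g\circ\varphi$ and $f\circ\varphi^{-1}$, we find an automorphism $\sigma$ of the variety $S$ with $g\circ\varphi=\sigma\circ f$. The curves $E_i$ are pairwise non-isogenous, and an ordinary elliptic curve in characteristic two has automorphism group $\{\pm1\}$. So $\sigma$ is a translation composed with sign changes on the factors. In characteristic two this gives $\sigma^*\omega_i=\omega_i$ for all $i$.

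Identify $k(X)$ and $k(Y)$ with one field $K$ by means of $\varphi$. Then $f^*\omega_i=g^*\omega_i$ in $\Omega_{K/k}$. These forms define a linear map $K^{2n}\to\Omega_{K/k}$. We compute its kernel by \eqref{kernel} and \eqref{betaab}, once on $X$ and once on $Y$. This gives
\[
\ell*(\Lambda^\perp\otimes K)=\mu*(\Lambda\otimes K),
\]
where $\ell=x^{(2)}$ and $\mu=\xi^{(2)}$ come from the generic points of $X$ and $Y$.

The maps $X\to\PP(\Lambda)$ and $Y\to\PP(\Lambda^\perp)$ are surjective, and neither subspace lies in a coordinate hyperplane. So all coordinates of $\ell$ and $\mu$ are non-zero. Put $t_i=\mu_i/\ell_i$. Then $t*\Lambda\subset\Lambda^\perp\otimes K$, that is,
\[
\sum_{i=1}^{2n}t_i\,\lambda_i\lambda_i'=0\qquad\text{for all }\lambda,\lambda'\in\Lambda .
\]
By \eqref{span} we get $t=0$, a contradiction. This proves (iii).\qed

\subsection{Proof of Corollary \ref{curves}}
Take $S=\Gr(2,4)$ as in \S\ref{ex:grass}, so that $k(S)=K$. By \eqref{chart}, the curves $C$ and $C'$ are the generic fibers of $f$ and $g$. They are regular because $X$ and $Y$ are smooth. By Lemma \ref{basic} they have $H^0(\OO)=K$ and trivial dualizing sheaf, hence genus one.

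The category $\DD(C)$ is the Verdier quotient of $\DD(X)$ by the complexes whose support does not dominate $S$, and similarly for $\DD(C')$. The kernels of $\Phi$ and of its inverse are supported on $X\times_SY$, so $\Phi$ matches the two subcategories. It therefore induces an equivalence of the quotients. By flat base change, this is the integral functor whose kernel is the structure sheaf of the generic fiber of $Z$, so it is $K$-linear. The last assertion is Theorem \ref{main}(iii).\qed

\begin{thebibliography}{AKW}

\bibitem[Abu]{Abu} R.~Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem[AKW]{AKW} B.~Antieau, D.~Krashen and M.~Ward, \emph{Derived categories of torsors for abelian schemes}, Adv. Math. \textbf{306} (2017), 1--23.

\bibitem[ABB]{ABB} A.~Auel, M.~Bernardara and M.~Bolognesi, \emph{Fibrations in complete intersections of quadrics, Clifford algebras, derived categories, and rationality problems}, J. Math. Pures Appl. \textbf{102} (2014), 249--291.

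\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Algebraic bundles over $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 212--214.

\bibitem[BO]{BO} A.~Bondal and D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem[Bri]{Bri} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[CL]{CL} F.~Caucci and L.~Lombardi, \emph{Irregular fibrations of derived equivalent varieties}, arXiv:2207.14081.

\bibitem[EP]{EP} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem[HL]{HL} W.~Haboush and N.~Lauritzen, \emph{Varieties of unseparated flags}, in: Linear algebraic groups and their representations, Contemp. Math. \textbf{153} (1993), 35--57.

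\bibitem[HLS]{HLS} D.~Hern\'andez Ruip\'erez, A.~C.~L\'opez Mart\'in and F.~Sancho de Salas, \emph{Relative integral functors for singular fibrations and singular partners}, J. Eur. Math. Soc. \textbf{11} (2009), 597--625.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Kap]{Kap} M.~Kapranov, \emph{On the derived category and $K$-functor of coherent sheaves on intersections of quadrics}, Math. USSR-Izv. \textbf{32} (1989), 191--204.

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{$D$-equivalence and $K$-equivalence}, J. Differential Geom. \textbf{61} (2002), 147--171.

\bibitem[Kuz]{Kuz} A.~Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. \textbf{218} (2008), 1340--1369.

\bibitem[Orl]{Orl} D.~Orlov, \emph{Derived categories of coherent sheaves and motives}, Russian Math. Surveys \textbf{60} (2005), 1242--1244.

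\bibitem[PS]{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[Pop]{Pop} M.~Popa, \emph{Derived equivalence and non-vanishing loci}, in: A celebration of algebraic geometry, Clay Math. Proc. \textbf{18} (2013); arXiv:1203.4800.

\bibitem[Sch]{Sch} S.~Schr\"oer, \emph{The structure of regular genus-one curves over imperfect fields}, arXiv:2211.04073.

\bibitem[Ueh]{Ueh} H.~Uehara, \emph{An example of Fourier--Mukai partners of minimal elliptic surfaces}, Math. Res. Lett. \textbf{11} (2004), 371--375.

\end{thebibliography}
\end{document}
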